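# A short proof that the Poisson boundaries of a measured groupoid form a boundary pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarti and Savini proved that the forward and backward Poisson boundaries of a measured groupoid form a boundary pair. We give a short, self-contained proof. Relative isometric ergodicity follows from one integral identity and the triangle inequality. Amenability follows by averaging along paths. We also simplify the proof of their main application of boundary pairs, the existence of Furstenberg maps for Zariski dense representations.

## 1. Introduction

Let $(\mathcal G,\nu)$ be a measured groupoid with unit space $(X,\mu)$, source map $s$ and target map $t$. Definitions are recalled in Section 2.

**Theorem A** ([SS, Theorem 2]). *Let $\pi\sim\nu$ be a probability measure with $t_*\pi=s_*\pi=\mu$, and let $\check\pi$ be its image under inversion. The Poisson boundaries $B$ of $\pi$ and $\check B$ of $\check\pi$, with initial distribution $\mu$, form a boundary pair for $\mathcal G$. In particular, if $\pi=\check\pi$, then $B$ is a $\mathcal G$-boundary.*

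**Theorem B** ([SS, Theorem 4]). *Let $\mathcal G$ be ergodic and let $(B_-,B_+)$ be any boundary pair. Let $\rho:\mathcal G\to H$ be a Zariski dense Borel homomorphism into the real points of a real algebraic group. Then there are $\rho$-equivariant measurable maps $B_\pm\to H/P$, where $P$ is a minimal parabolic subgroup.*

### Previous work

For groups, amenability of the Poisson boundary is due to Zimmer [Z78], and double ergodicity with coefficients to Kaimanovich [K03]. The group case of Theorem A is due to Bader and Furman [BF14, Theorem 2.7]; see also [BDL, §4]. Björklund [Bj] proved ergodicity for products of the Poisson boundary of a countable group with ergodic stationary spaces.

The proof of Theorem A in [SS] quotes amenability from [K05, Theorem 5.2]. For relative isometric ergodicity it follows [BF14]. It applies the Poisson formula and almost sure martingale convergence, builds a measure-preserving skew product, and applies Poincaré recurrence. It then makes a measurable choice of balls and derives a contradiction.

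More recently, Bader and Furman [BF25] treated stationary sequences in groups and proved relative metric ergodicity for natural extensions. That result is close in spirit to Proposition 1 below. To reach Theorem A from it, one must still build a two-sided system and descend to the boundaries of a groupoid.

The proof of Theorem B in [SS] also follows [BF14]. It constructs universal algebraic quotients ("gates") of $B_-$, $B_+$ and their fibre product, and compares them by their universal properties. It then quotes a parabolicity criterion [BF14, Lemma 3.5].

### What is new

The theorems are those of [SS], at full strength. The contribution is the simpler proofs.

1. **Relative isometric ergodicity** is proved by considering one function, the mean distance between the images of two independent boundary points. As in earlier proofs, stationarity is played against concentration of harmonic measure. Here this needs only approximation by cylinder functions and the triangle inequality. There is no Poisson formula, martingale theorem, auxiliary dynamical system, recurrence or measurable selection.

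2. **Amenability** is proved in a paragraph, so the proof of Theorem A quotes no theorem of boundary theory. The idea of averaging along paths is classical; see [Z78], [CFW] and the introduction of [K05].

3. **Theorem B** is proved without gates and without [BF14, Lemma 3.5]. We keep the fibre metric of [BF14]. One application of relative isometric ergodicity then produces a dense unipotent orbit, and an eigenvalue argument finishes the proof.

Of the other two results in the introduction of [SS], Theorem 1 is an independent example that we do not revisit. Theorem 3 rests on the ergodicity of $B_\pm$, which is reproved in Section 4, Step 1.

## 2. Definitions

### Groupoids and their actions

As in [SS, §4], $\mathcal G$ is a standard Borel groupoid with a Borel Haar system $(\lambda^x)$ on the fibres $\mathcal G^x=t^{-1}(x)$. Thus $g\lambda^{s(g)}=\lambda^{t(g)}$. The measure $\nu\sim\int\lambda^x\,d\mu(x)$ is equivalent to its image under inversion. As usual, null sets of units may be discarded.

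A *$\mathcal G$-space* is a standard Borel space $A$ with a Borel map $t:A\to X$, whose fibres are written $A^x$, and a Borel action $g:A^{s(g)}\to A^{t(g)}$. It is *Lebesgue* if it carries a probability measure $\alpha=\int\alpha^x\,d\mu(x)$, with $\alpha^x(A^x)=1$ and $g\alpha^{s(g)}\sim\alpha^{t(g)}$ for a.e. $g$. The fibre product over $X$ is written $A*B$. It carries the diagonal action and the fibrewise product measure.

A *$\mathcal G$-map* is a Borel map over $X$, defined and equivariant almost everywhere. Two routine remarks deal with measurability and null sets.

* *Essential values are Borel.* Let $F(z,\cdot)$ be a Borel family of maps into a standard Borel space, and let $\kappa_z$ be a Borel family of probability measures. The set of $z$ for which $F(z,\cdot)$ is $\kappa_z$-a.e. constant is Borel, and the constant is a Borel function of $z$. To see this, embed the target in $[0,1]$ and take the variance and the mean.

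* *A $\mathcal G$-map $\varphi$ may be taken exactly equivariant on an invariant conull Borel set.* Replace $\varphi(a)$ by the $\lambda^{t(a)}$-essential value of $g\mapsto g\varphi(g^{-1}a)$, wherever this exists, and use the invariance of $\lambda$. So it makes no difference whether equivariance is required for every $g$, as in [SS, §3], or for almost every $g$.

### Boundary pairs

A *fibrewise isometric action* is an equivariant Borel map $q:Y\to Z$ of $\mathcal G$-spaces, together with an invariant Borel function $d$ on $\{(y,y'):q(y)=q(y')\}$ that is a separable metric on each fibre.

The projection $A*B\to A$ is *relatively isometrically ergodic* if the following holds for every such $q$. Whenever $f:A*B\to Y$ and $f_0:A\to Z$ are $\mathcal G$-maps with $q(f(a,b))=f_0(a)$ a.e., there is a $\mathcal G$-map $f_1:A\to Y$ with $f(a,b)=f_1(a)$ a.e. The equality $q\circ f_1=f_0$ is then automatic.

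Next let $k$ be a Borel function on $B*\mathcal G$ with $\sup_b\int|k(b,g)|\,d\lambda^{t(b)}(g)<\infty$. If $S$ is a Lebesgue $\mathcal G$-space with a nonsingular $\mathcal G$-map $\sigma:S\to B$, define the convolution
$$
(k*F)(z)=\int k(\sigma(z),g)\,F(g^{-1}z)\,d\lambda^{t(z)}(g),\qquad F\in L^\infty(S).
$$
The groupoid $B\rtimes\mathcal G$ is *amenable* if it has an invariant mean [ADR, Definitions 3.1.4 and 3.2.8]. This is a positive, unital, $L^\infty(B)$-linear map
$$
m:L^\infty(B*\mathcal G)\to L^\infty(B)
$$
such that $m(k*F)=k*m(F)$ for all $k$ and $F$.

Lebesgue $\mathcal G$-spaces $B_-,B_+$ form a *boundary pair* if both groupoids $B_\pm\rtimes\mathcal G$ are amenable and both projections $B_-*B_+\to B_\pm$ are relatively isometrically ergodic. A space $B$ is a *$\mathcal G$-boundary* if $(B,B)$ is a boundary pair.

### The Poisson boundary

Disintegrate $\pi=\int\pi^x\,d\mu(x)$ along $t$, so that $\pi^x\sim\lambda^x$. The random walk on $\mathcal G^x$ starts at $w_0=x$ and moves from $g$ according to the law $g\pi^{s(g)}$. Let $\mathbf P^x$ be the law of the path $w=(w_1,w_2,\dots)$, and let $\mathbf E^x$ be the corresponding expectation.

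The path space $\Omega$ carries the measure $\int\mathbf P^x\,d\mu(x)$, the coordinatewise action of $\mathcal G$, and the shift $T$, which commutes with this action. For $g\in\mathcal G^x$, the measures $\mathbf P^x$, $g\mathbf P^{s(g)}$ and $T_*\mathbf P^x$ are equivalent. Indeed, they have the same transition probabilities, and the laws of their first coordinates are all equivalent to $\lambda^x$. So $\Omega$ is a Lebesgue $\mathcal G$-space and $T$ is nonsingular.

The *Poisson boundary* $(B,\theta)$ is the space of ergodic components of $T$. That is, it is a quotient $\mathcal G$-space of $\Omega$, with quotient map $w\mapsto w_\infty$, such that
$$
L^\infty(B)=L^\infty(\Omega)^T.
$$
Let $\theta^x$ be the law of $w_\infty$ under $\mathbf P^x$, so that $\theta=\int\theta^x\,d\mu(x)$. The equivalence above gives
$$
\theta^g:=g\theta^{s(g)}\sim\theta^{t(g)}.\tag{1}
$$
Since $(T^nw)_\infty=w_\infty$, the Markov property gives:
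$$
\text{the conditional law of }w_\infty\text{ given }w_1,\dots,w_n\text{ is }\theta^{w_n}.\tag{2}
$$

Taking $n=1$ and integrating, we get $\theta=\int g\theta^{s(g)}\,d\pi(g)$. All of this applies to $\check\pi$ as well, because $\check\pi\sim\nu$ and $t_*\check\pi=s_*\pi=\mu$. Hence $(A,\alpha)=(\check B,\check\theta)$ satisfies the stationarity equation
$$
\alpha=\int g^{-1}\alpha^{t(g)}\,d\pi(g).\tag{3}
$$

## 3. Proof of Theorem A

**Proposition 1.** *If a Lebesgue $\mathcal G$-space $(A,\alpha)$ satisfies (3), then $A*B\to A$ is relatively isometrically ergodic.*

*Proof.* For a bounded Borel function $u$ on $A$, put
$$
Qu(a)=\int u(g^{-1}a)\,d\pi^{t(a)}(g).
$$
Then $Q^nu(a)=\mathbf E^{t(a)}u(w_n^{-1}a)$. Equation (3) says that $\int Qu\,d\alpha=\int u\,d\alpha$.

Let $q,d,f,f_0$ be given. We may assume that $d\le1$, and that $f$ and $f_0$ are exactly equivariant on invariant conull sets. Consider the points $a$ for which $f(a,b)$ is defined and lies in $M_a=q^{-1}(f_0(a))$ for $\theta^{t(a)}$-a.e. $b$. They form a conull Borel set, which is invariant by (1). We replace $A$ by this set and define
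$$
u(a)=\iint d\big(f(a,b),f(a,b')\big)\,d\theta^{t(a)}(b)\,d\theta^{t(a)}(b').
$$
For $g\in\mathcal G^{t(a)}$ and any $y\in M_a$, equivariance and the triangle inequality give
$$
\begin{aligned}
u(g^{-1}a)&=\iint d\big(f(a,b),f(a,b')\big)\,d\theta^g(b)\,d\theta^g(b')\\
&\le 2\int d\big(f(a,b),y\big)\,d\theta^g(b).
\end{aligned}\tag{4}
$$

Fix $a\in A^x$ and $\varepsilon>0$. There is a measurable function $\psi(w_1,\dots,w_N)$ of finitely many steps, with finitely many values in $M_a$, such that
$$
\mathbf E^x\,d\big(f(a,w_\infty),\psi\big)<\varepsilon.
$$
Indeed, since $M_a$ is separable and bounded, $f(a,w_\infty)$ can be approximated in mean distance by a measurable function with finitely many values. The level sets of that function can in turn be approximated by cylinder sets.

For $n\ge N$, apply (4) with $g=w_n$ and $y=\psi(w_1,\dots,w_N)$, and take expectations. By (2),
$$
Q^nu(a)\le2\,\mathbf E^x\,d\big(f(a,w_\infty),\psi\big)<2\varepsilon.
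$$
Thus $Q^nu\to0$ pointwise. By bounded convergence,
$$
\int u\,d\alpha=\int Q^nu\,d\alpha\longrightarrow0.
$$
So $u=0$ a.e. This means that $f(a,\cdot)$ is essentially constant for a.e. $a$. Its essential value $f_1(a)$ is Borel in $a$, and it is equivariant by (1) and the equivariance of $f$. ∎

**Proposition 2.** *The groupoid $B\rtimes\mathcal G$ is amenable.*

*Proof.* Under $\mathbf P^x$, the law of $w_n$ is equivalent to $\lambda^x$. By (1) and (2), the equivariant map $w\mapsto(w_\infty,w_n)$ from $\Omega$ to $B*\mathcal G$ is therefore nonsingular. So we can define
$$
J_n:L^\infty(B*\mathcal G)\to L^\infty(\Omega),\qquad J_nF(w)=F(w_\infty,w_n).
$$
Each $J_n$ is positive, unital and $L^\infty(B)$-linear, and commutes with convolutions. Moreover, $(J_nF)\circ T=J_{n+1}F$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and take the weak-$*$ limit
$$
m(F)=\lim_{N\to\mathcal U}\frac1N\sum_{n=1}^NJ_nF.
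$$
Convolutions and composition with $T$ are weak-$*$ continuous on $L^\infty(\Omega)$. Indeed, they are given by bounded nonsingular kernels, so they have preadjoints on $L^1(\Omega)$ by the Radon–Nikodym theorem. Hence $m$ is positive, unital and $L^\infty(B)$-linear, and commutes with convolutions.

Composition with $T$ changes the $N$-th average by at most $2\|F\|_\infty/N$. Therefore $m(F)\in L^\infty(\Omega)^T=L^\infty(B)$, and $m$ is an invariant mean. ∎

*Proof of Theorem A.* By Proposition 1 with $A=\check B$, the projection $\check B*B\to\check B$ is relatively isometrically ergodic. By Proposition 2, $B\rtimes\mathcal G$ is amenable. Exchanging $\pi$ and $\check\pi$ gives the other two conditions. ∎

## 4. Proof of Theorem B

This section is independent of Section 3. Write $H=\mathbf H(\mathbb R)$, and let $\theta_\pm$ be the measures on $B_\pm$.

Zariski density of $\rho$ means that its algebraic hull is $\mathbf H$. In other words, every $\rho$-equivariant Borel map from $X$ to the real points of an $\mathbf H$-variety is a.e. equal to an $H$-fixed point.

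We identify $H/P$ with the compact space $\mathcal F$ of minimal parabolic subalgebras of $\mathfrak h/\operatorname{rad}\mathfrak h$. If $\mathbf H$ is disconnected, $P$ is understood to be the full stabilizer of such a subalgebra. Replacing $\mathbf H$ by its image in $\operatorname{Aut}(\mathfrak h/\operatorname{rad}\mathfrak h)$ preserves both $\mathcal F$ and Zariski density. So we assume that $H$ is semisimple. The Plücker embedding realizes $\mathcal F$ in a projective space.

Besides textbook structure theory, we use three classical facts, which [SS] also uses.

* **(F1)** If $B\rtimes\mathcal G$ is amenable, there is a $\rho$-equivariant map $B\to\operatorname{Prob}(\mathcal F)$. This is the fixed point form of amenability [ADR, Theorem 4.2.7].

* **(F2)** Let $H$ act algebraically on the real points of a variety, or on $\operatorname{Prob}(\mathbb P(V))$ for a real rational representation $V$. Then orbits are locally closed and stabilizers are real algebraic [Z84, §§3.1–3.2]. Consequently, the orbit space is countably separated and each orbit is homeomorphic to the corresponding coset space [Z84, Theorem 2.1.14]. So an equivariant map from an ergodic space takes almost all its values in one orbit.

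* **(F3)** The stabilizer in $H$ of a probability measure on $\mathcal F$ is amenable (Moore; see [Z84, §3.2]).

**Step 1: reduction to one orbit.** Let $E\subset B_-*B_+$ be an invariant Borel set. Apply relative isometric ergodicity to the map $(t,1_E)$, with $Y=X\times\{0,1\}$ and $Z=X$. We find that $1_E(a,b)$ is a.e. a function of $a$ alone, and also a function of $b$ alone. By Fubini it is a function of $x\in X$, and this function is constant because $\mathcal G$ is ergodic. Thus $B_-*B_+$ is ergodic, and so are $B_\pm$.

By (F1), choose equivariant maps $\Phi_\pm:B_\pm\to\operatorname{Prob}(\mathcal F)$. Apply (F2) first to each map, and then to the pair, viewed as a map into a product of two algebraic coset spaces. We obtain measures $\xi_\pm$ such that, almost everywhere,
$$
\big(\Phi_-(a),\Phi_+(b)\big)=h(a,b)\,(\xi_-,\xi_+)\qquad\text{for some }h(a,b)\in H.
$$
Let $L_\pm$ be the stabilizers of $\xi_\pm$. They are real algebraic and amenable. With $L_0=L_-\cap L_+$, the map $(a,b)\mapsto h(a,b)L_0$ is Borel and equivariant.

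**Step 2: each fibre of $B_-$ maps into a unipotent orbit.** Let $R$ be the unipotent radical of $L_+$. The subgroup $RL_0$ of $L_+$ is semialgebraic, hence closed.

The Lie group $L_+/R$ is reductive and amenable and has finitely many components. Its adjoint image is therefore compact, so it has a bounded bi-invariant metric inducing its topology. This descends to an $L_+$-invariant metric on $L_+/RL_0$. Translating that metric by $H$, as in [BF14], makes
$$
X\times H/RL_0\longrightarrow X\times H/L_+
$$
a fibrewise isometric action, where $\mathcal G$ acts through $\rho$.

The coset $h(a,b)L_+$ depends only on $b$. By relative isometric ergodicity, so does $h(a,b)RL_0$. Write the latter as $c(b)RL_0$. Since $L_0$ fixes $\xi_-$,
$$
\Phi_-(a)\in c(b)R\,\xi_-\qquad\text{for a.e. }(a,b).\tag{5}
$$

**Step 3: this orbit is Zariski dense.** By Chevalley's theorem, identify $H\xi_-=H/L_-$ with an orbit $O\subset\mathbb P(V)$, for a real rational representation $V$. Fix a Euclidean norm on $V$.

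Let $I_j(x)$ be the space of homogeneous polynomials of degree $j$ that vanish at $\Phi_-(a)$ for $\theta_-^x$-a.e. $a$. It is the kernel of the quadratic form
$$
p\longmapsto\int p(v_a)^2\,d\theta_-^x(a),
$$
where $v_a$ is either unit vector on the line $\Phi_-(a)$. So $x\mapsto I_j(x)$ is Borel. It is equivariant, and its dimension is a.e. constant by ergodicity, so it is a map into a Grassmannian.

By Zariski density, for a.e. $x$ all the spaces $I_j(x)$ are $H$-invariant. The elements of $I_j(x)$ have a common zero in $O$, so they then vanish on all of $O$.

By Fubini, choose such an $x$ and a point $b\in B_+^x$ for which (5) holds for a.e. $a\in B_-^x$. Every homogeneous polynomial that vanishes on $c(b)R\xi_-$ then vanishes on $O$. These two semialgebraic sets thus have the same Zariski closure, and hence the same dimension. Comparing the tangent spaces of $R\xi_-$ and $O$ at $\xi_-$ gives
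$$
\mathfrak h=\mathfrak r+\mathfrak l_-.\tag{6}
$$

**Step 4: $\mathfrak l_-$ is a minimal parabolic subalgebra.** Since $R$ is unipotent, $\mathfrak r$ lies in the nilradical $\mathfrak n$ of a minimal parabolic subalgebra $\mathfrak m\oplus\mathfrak a\oplus\mathfrak n$. Choose $D$ in the open positive Weyl chamber of $\mathfrak a$. By (6), $\mathfrak l_-$ meets
$$
D+\mathfrak n=\operatorname{Ad}(\exp\mathfrak n)D.
$$
After conjugating $\mathfrak a$ and $D$ by an element of $\exp\mathfrak n$, we may assume that $D\in\mathfrak l_-$.

Now $\operatorname{ad}D$ acts on $\mathfrak h/\mathfrak l_-$. By (6) this space is a quotient of $\mathfrak n$, so all the eigenvalues on it are positive. Hence $\mathfrak l_-$ contains every eigenspace of $\operatorname{ad}D$ with eigenvalue at most $0$. The sum of these eigenspaces is the opposite minimal parabolic subalgebra $\mathfrak p^-$.

A subalgebra strictly containing $\mathfrak p^-$ is a non-minimal parabolic subalgebra, and so contains a copy of $\mathfrak{sl}_2(\mathbb R)$. Since $L_-$ is amenable, we conclude that $\mathfrak l_-=\mathfrak p^-\in\mathcal F$.

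Therefore $h\xi_-\mapsto\operatorname{Ad}(h)\mathfrak l_-$ is a well-defined continuous $H$-map $H\xi_-\to\mathcal F$. Composing it with $\Phi_-$ gives the required map $B_-\to H/P$. Exchanging the signs gives the map on $B_+$. ∎
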